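\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\uv}{\underline v}
\newcommand{\ux}{\underline x}
\newcommand{\ug}{\underline g}
\newcommand{\ph}{\hat\phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Optimal Risk Taking in Project Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the optimal contract, for all parameter values, in the
project-management model of Bonatti, Cetemen, and Toikka (2026) with
hidden effort and hidden risk taking. They show under a parameter
restriction that risk is taken only below a cutoff level of progress.
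This is false in general: the contract can switch from the risky mode to
the safe one, back again, and then to the safe mode once more. It never
switches more than three times. We give necessary and sufficient
conditions for a single cutoff. In particular, there is a single cutoff
whenever risk taking adds at least $3/2$ times the baseline hazard of a
breakdown, and the constant $3/2$ is sharp. Relative to the first best,
moral hazard always brings more risk taking, earlier termination, a lower
probability of success, and narrower scope, although it can raise effort.
\end{abstract}

\section{Introduction}

An agent who is paid for progress has a reason to cut corners. His
principal can stop him by penalizing breakdowns, but some breakdowns
happen even to a careful agent, who must be compensated for bearing that
risk. The harder he is asked to work, the larger the penalty has to be.
So as a project advances, safety becomes more valuable and also more
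expensive. At which stages should the principal pay for it?

\citet{BCT}, henceforth BCT, pose this question in a model where a
risk-averse agent steers a Brownian motion toward a target and privately
chooses between a safe mode and a faster, riskier one. Their
Proposition~12 describes the optimal contract when either the volatility
of progress or the hazard added by the risky mode is large enough. The
contract then has a \emph{cutoff form}: the agent takes risk below some
level of progress and plays safe above it. In this paper we solve the
model without that restriction.

\paragraph{Main Results}
As progress rises, the optimal modes follow an initial segment of the
sequence risky, safe, risky, safe (Proposition~\ref{P:structure}). The
return to the risky mode, which we call a \emph{relapse}, occurs on an
open set of parameters. At a relapse the principal responds to good news
by dropping the penalty for breakdowns, and effort jumps up.

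We then determine when a relapse occurs (Proposition~\ref{P:class}). One
explicit index decides whether it is possible. If the index is at most
one, the contract has the cutoff form whatever the speed gained by taking
risk, the salvage value, and the benefit from completion. If the index
exceeds one, the cutoff form fails exactly when the speed gain lies in a
certain interval, the salvage value lies in another, and the benefit is
above a threshold.

Finally, BCT show in their baseline model, which has no breakdowns, that
moral hazard lowers value, effort, failure tolerance, the probability of
success, and project scope (their Propositions~6--8). These results rest
on the second best being a first best with a higher cost of effort, which
is no longer so when risk taking is hidden. We prove that all of these
comparisons survive except the one for effort, and that risk taking is
always excessive (Proposition~\ref{P:compare}). Effort is below the first
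best wherever the two solutions use the same mode, but it can be above the
first best elsewhere (Proposition~\ref{P:over}).

\paragraph{Related Literature}
The model, its reduction to a differential equation, and the verification
of incentive compatibility are due to BCT, who build on \citet{HM},
\citet{San}, and \citet{He}. The project technology follows \citet{Geo}.
We also borrow three devices from BCT's proofs: signing the slope of the
gap between the two modes at its zeros by a function of the marginal value
of progress alone, using autonomy to remove progress from the differential
equation, and comparing effort policies at a first crossing. BCT impose
conditions that make their sign function decreasing. We find its shape in
general and determine when the solution realizes the extra crossings that
this shape permits.

\citet{DLT}, \citet{Wong}, and \citet{LW} study hidden risk taking in
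ongoing firms. In the first two papers, excessive risk is taken when the
agent's continuation value is low. Here that value plays no role, and the
return to risk follows good performance. \citet{KT} obtain a one-switch
contract in a different problem, the choice between a staged and a direct
route to completion.

\paragraph{Outline}
Section~\ref{S:model} recalls the model and Section~\ref{S:FB} the first
best. Section~\ref{S:SB} characterizes the optimal contract and compares
the two. Section~\ref{S:conc} concludes, and the Appendix contains the
proofs.

\section{Model}\label{S:model}

The model is that of BCT, Section~6. The primitives
$\sigma,r,\eta,\phi,g,\lambda_0,\lambda_r,\bar x$ are positive, and
$0<\uv<b$. We assume nothing else about them.

\paragraph{Project Technology}
The agent privately chooses effort $A_t\ge0$ and a mode $Q_t\in\{0,1\}$,
where $1$ is risky and $0$ is safe. Progress is public, starts at $X_0=0$,
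and follows
\[
dX_t=(A_t+gQ_t)\,dt+\sigma\,dZ_t
\]
for a standard Brownian motion $Z$. A public breakdown arrives at rate
$\lambda_0+\lambda_rQ_t$. The project ends at the first time $\tau$ at
which it reaches the target $\bar x$, breaks down, or is terminated by the
principal.

\paragraph{Payoffs}
The principal is risk neutral. She collects $b$ if the project ends at the
target and $\uv$ if it ends otherwise, and she pays the agent. The agent's
flow utility from effort $a$ and consumption $c$ is
$-\eta^{-1}\exp\{-\eta(c-\phi a^2/2)\}$. Both discount at rate $r$. The
agent can secretly borrow and save at that rate, subject to a no-Ponzi
condition, and his outside option is worth zero wealth.

\paragraph{Contracting}
The principal commits to payments and a termination rule as functions of
the public history. Let
\[
\kappa:=1+\phi\eta r\sigma^2,\qquad \ph:=\kappa\phi,\qquad
\mu:=\frac{\phi g}{\lambda_r},\qquad k:=\frac{\lambda_0}{\kappa\lambda_r}.
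\]
Effort $a$ requires a pay-performance sensitivity $\beta=\phi a$ and costs
the principal $\ph a^2/2$, risk premium included. The risky mode needs no
further incentive. The safe mode needs a sensitivity $\psi=-\mu a$ to
breakdowns, at the additional flow cost
\[
\Psi(a):=\lambda_0\Big[\mu a-\frac1{\eta r}\ln(1+\eta r\mu a)\Big].
\]
The function $\Psi$ is increasing and convex, with $\Psi(0)=\Psi'(0)=0$.
For a marginal value of progress $z$, put
\[
G(z):=\max_{a\ge0}\Big\{az-\frac{\ph}{2}a^2-\Psi(a)\Big\},\qquad
\Gamma(z):=\frac{(z^+)^2}{2\ph}+gz-G(z).
\]
For $z\ge0$ the maximizer $a^S(z)$ solves $\ph a+\Psi'(a)=z$, so that
\begin{equation}\label{eq:Gamma}
G'=a^S,\qquad \Gamma'=g+\Psi'(a^S)/\ph\in\big[g,(1+k)g\big).
\end{equation}
Here $\Gamma$ is the flow gain from the risky mode. Its flow cost is
$\lambda_r y$, where the \emph{stake} $y$ is the value of the project in
excess of $\uv$. Define
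\begin{equation}\label{eq:f}
f(y,z):=r\uv+(r+\lambda_0)y-G(z)-\big[\Gamma(z)-\lambda_ry\big]^+.
\end{equation}
The HJB equation for the project value $\pi$ and its boundary conditions
are
\begin{equation}\label{eq:HJB}
\tfrac12\sigma^2\pi_{xx}=f(\pi-\uv,\pi_x)\ \text{ on }[\ux,\bar x],\qquad
\pi(\ux)=\uv,\quad\pi_x(\ux)=0,\quad\pi(\bar x)=b.
\end{equation}

We take one result from BCT (Lemma~5, Proposition~11, and the construction
preceding Proposition~12), which holds for all parameter values. \emph{If
$(\pi,\ux)$ solves \eqref{eq:HJB}, then the following describes an optimal
contract. The project is terminated when $X_t\le\ux$. Where
$\Gamma(\pi_x)>\lambda_r(\pi-\uv)$, the mode is $q=1$, effort is
$a=\pi_x/\ph$, and $\psi=0$. Where the reverse inequality holds, $q=0$,
$a=a^S(\pi_x)$, and $\psi=-\mu a$. Either choice may be made at a tie, and
$\beta=\phi a$ throughout.}

We set $\pi=\uv$ below $\ux$. Ties will turn out to be isolated. At a tie
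we select the mode used immediately to its left, and the risky mode at
$\ux$.

\section{Observable Actions}\label{S:FB}

If effort and the mode are contractible, the agent is fully insured. The
first-best value $v$ and threshold $\ux^{FB}$ then solve \eqref{eq:HJB}
with $f$ replaced by the function $f^{FB}$ that results from putting
$(z^+)^2/(2\phi)$ for $G(z)$ and $gz$ for $\Gamma(z)$ in \eqref{eq:f}.
Effort is $a^{FB}=v_x/\phi$, and the mode $q^{FB}$ is risky where
$gv_x>\lambda_r(v-\uv)$. Both problems have the following properties.

\begin{lemma}\label{L:ode}
The problem $\frac12\sigma^2\Pi''=f(\Pi,\Pi')$, $\Pi(0)=\Pi'(0)=0$, has a
unique solution on $[0,\infty)$. It satisfies $\Pi''>0$, and $\Pi$ and
$\Pi'$ tend to infinity. Hence \eqref{eq:HJB} has the unique solution
\[
\pi(x)=\uv+\Pi(x-\ux),\qquad \ux=\bar x-\Pi^{-1}(b-\uv).
\]
The same holds for the first best.
\end{lemma}

The function $\Pi$ does not depend on $b$ or $\bar x$. The benefit only
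selects how much of it is used, and the target only translates it.

\begin{proposition}\label{P:FB}
There is a number $b^{FB}>\uv$, independent of $b$ and $\bar x$, such that
in its continuation region the first best uses the risky mode if and only
if $v(x)\le b^{FB}$.
\end{proposition}

BCT report this cutoff form and refer to a supplemental appendix, which we
have not seen. We include a short proof. Any failure of the cutoff form is
thus caused by moral hazard.

\section{Unobservable Actions}\label{S:SB}

\subsection{The Optimal Contract}

Our first main result describes the contract for all parameter values.

\begin{proposition}\label{P:structure}
There are $n\in\{1,3\}$ and numbers $\uv<b_1<\dots<b_n$, all independent
of $b$ and $\bar x$, such that the optimal contract has the following
properties.
\begin{enumerate}[label=(\roman*)]
\item The project value satisfies $\pi_x>0$ and $\pi_{xx}>0$ on
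$(\ux,\bar x]$.
\item The mode is risky just above $\ux$, and it changes exactly at the
points $x\in(\ux,\bar x)$ where $\pi(x)\in\{b_1,\dots,b_n\}$. The two
modes tie at no more than three points of $(\ux,\bar x]$.
\item Effort is continuous and increasing between switches. It jumps down
at each switch to the safe mode and up at the switch back to the risky
mode.
\item The sensitivity to breakdowns is $\psi=0$ on the risky intervals and
$\psi=-\mu a$ on the safe ones.
\end{enumerate}
\end{proposition}

Parts (i) and (iv) are as in BCT, whose arguments for convexity and for
the penalty within each mode do not use their restriction. The substance
is in part (ii). It implies that \emph{the cutoff form fails if and only
if $n=3$ and $b>b_2$}. To say when $n=3$, define
\[
\theta:=\frac32\Big(1-\frac1\kappa\Big)\frac{\lambda_0}{\lambda_r},\qquad
\bar g:=\frac{\sigma\lambda_r}{\sqrt{2(r+\lambda_0)}}.
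\]

\begin{proposition}\label{P:class}
Fix $\sigma,r,\eta,\phi,\lambda_0,\lambda_r$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta\le1$, then $n=1$ for all $g$ and $\uv$.
\item If $\theta>1$, there are $\ug\in(0,\bar g)$ and, for each
$g\in(\ug,\bar g)$, numbers $0\le\uv_1(g)<\uv_2(g)<\infty$ such that
\[
n=3\quad\Longleftrightarrow\quad
\ug<g<\bar g\ \text{ and }\ \uv_1(g)<\uv<\uv_2(g).
\]
Moreover, $\uv_1(g)=0$ for $g$ close to $\bar g$.
\item The threshold in part (ii) satisfies
\[
\big(\ug/\bar g\big)^2\ge
\max\big\{(1+k)^{-2},\ 3\theta^{-1}-2\theta^{-3/2}\big\}.
\]
The bound is asymptotically exact: $\ug/\bar g\to1/(1+k)$ along any
sequence of primitives with $k$ fixed and $\kappa\to\infty$.
\end{enumerate}
\end{proposition}

In particular, each of the conditions
\[
\lambda_r\ge\tfrac32\lambda_0,\qquad
\sigma\lambda_r\le g\sqrt{2(r+\lambda_0)},\qquad
\sigma\lambda_r\ge(1+k)\,g\sqrt{2(r+\lambda_0)}
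\]
guarantees the cutoff form on its own. The first and the third cover
BCT's cases of large $\lambda_r$ and large $\sigma$, with bounds that,
unlike theirs, do not involve the salvage value. The second shows that
small $\lambda_r$ or small $\sigma$ works as well. The constant $3/2$
cannot be lowered, because if $\lambda_r<\frac32\lambda_0$, then
$\theta>1$ for a sufficiently risk-averse agent.

For intuition, measure the gain and the cost of the risky mode per unit of
the marginal value $z$. By \eqref{eq:Gamma}, the gain $\Gamma(z)/z$ rises
from $g$ toward $(1+k)g$, because taking risk also saves the premium on a
growing penalty. When the salvage value is negligible and effort is low,
the stake in the safe mode grows exponentially in progress, and the cost
$\lambda_ry/z$ is close to $\bar g$. If $g$ is somewhat below $\bar g$,
the safe mode is therefore adopted early, and the rising gain may later
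overtake the cost. The cost rises too, since effort makes the value less
steep relative to its level. The index $\theta$ compares the initial rates
at which the two rise. The gain is bounded and the cost is not, so the
safe mode prevails in the end.

\paragraph{A Numerical Example}
Let $\sigma=r=\eta=\phi=\lambda_r=1$, $\lambda_0=8$, $g=1/5$, and
$\uv=1/20$. We verify by hand in the Appendix that $n=3$ and $b_2<5$. So
the contract relapses for every $b\ge5$. \hfill$\square$

\subsection{Comparison with the First Best}

The next result holds whether or not the contract relapses. In its last
part the principal chooses the target at the outset, and target $x$ yields
the benefit $b(x)$. As in BCT, $b(\cdot)$ is increasing, concave, and
differentiable, with $b(0)<\uv<\lim_{x\to\infty}b(x)$ and $b_x\to0$, and
the project is assumed to be worth starting under moral hazard.

\begin{proposition}\label{P:compare}
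For all parameter values, the following comparisons hold.
\begin{enumerate}[label=(\roman*)]
\item Termination is earlier and value is lower: $\ux>\ux^{FB}$, and
$\pi<v$ on $(\ux^{FB},\bar x)$.
\item Risk taking is excessive: $b_1>b^{FB}$, and $q\ge q^{FB}$ on
$[\ux,\bar x]$.
\item Effort is lower where the modes agree: $a(x)<a^{FB}(x)$ at each
$x\in[\ux,\bar x]$ with $q(x)=q^{FB}(x)$. If $kg^2\le\sigma^2\lambda_r$,
and in particular if $g\le\bar g$, then $a<a^{FB}$ on all of
$[\ux,\bar x]$.
\item Success is less likely: from every initial progress level in
$(\ux^{FB},\bar x)$ and for every $\nu\in[0,r]$, the quantity
$\E[e^{-\nu\tau}\mathbf 1_{\{X_\tau=\bar x\}}]$ is strictly lower than in
the first best.
\item Scope is narrower: when the target is chosen, $\bar x<\bar x^{FB}$
and $\ux>\ux^{FB}$.
\end{enumerate}
\end{proposition}

With $\nu=0$, part (iv) compares the probabilities of completion. In the
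baseline model BCT obtain this comparison by showing that the first best
is ahead on every path. That argument is unavailable here, and the
qualification in part (iii) is needed.

\begin{proposition}\label{P:over}
Fix all primitives other than $\sigma$ and $b$. There is a benefit $b$
such that, for all sufficiently small $\sigma$, we have $q=1$, $q^{FB}=0$,
and $a>a^{FB}$ in a neighborhood of $\bar x$.
\end{proposition}

A project that starts in this neighborhood initially advances faster under
moral hazard. A principal who finds it too costly to deter risk taking
faces a higher hazard of losing the project, and so she hurries. By
Proposition~\ref{P:compare}(iv), the extra speed never makes up for the
extra hazard.

\section{Conclusion}\label{S:conc}

With hidden effort and hidden risk taking, the optimal contract changes
mode at most three times, and Proposition~\ref{P:class} says when it
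changes mode more than once. The index $\theta$ and the threshold $\bar g$
are explicit. The remaining thresholds are determined by the differential
equation, and we do not have closed forms for them. Our count of switches
uses the quadratic cost of effort, and we leave other cost functions open.

\newpage
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Throughout, ``increasing'' and ``decreasing'' are meant strictly. Let
\[
\delta:=\frac{\kappa-1}{2},\quad \rho:=\frac{r+\lambda_0}{\lambda_r},\quad
m:=\frac{\eta r\phi g^2}{\lambda_r},\quad \alpha:=\rho m,\quad
\eps:=km.
\]
Then $\theta=3\delta k$, $\alpha/\delta=(g/\bar g)^2$, and
$\rho>\kappa k>k$. In particular $\alpha>\kappa\eps$, so that
\begin{equation}\label{eq:eps}
\alpha\le\delta\quad\Longrightarrow\quad\eps<\delta/\kappa<1/2.
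\end{equation}
Since $0<\Psi''\le\Psi''(0)=\eps\ph$, we also have
\begin{equation}\label{eq:Gbounds}
\frac{z^2}{2\ph(1+\eps)}\le G(z)<\frac{z^2}{2\ph}\qquad\text{for }z>0.
\end{equation}
For $z\ge0$ we can write $f=r\uv+(r+\lambda_0)y-H$ and
$f^{FB}=r\uv+(r+\lambda_0)y-H^{FB}$, where
\begin{equation}\label{eq:H}
\begin{aligned}
H(y,z)&:=\max\Big\{G(z),\ \frac{z^2}{2\ph}+gz-\lambda_ry\Big\},\\
H^{FB}(y,z)&:=\max\Big\{\frac{z^2}{2\phi},\
\frac{z^2}{2\phi}+gz-\lambda_ry\Big\}.
\end{aligned}
\end{equation}
We call the two entries of each maximum its safe term and its risky term.

\subsection*{Proof of Lemma~\ref{L:ode}}

The function $f$ is locally Lipschitz, so there is a unique maximal $C^2$
solution, and $\Pi''(0)=2r\uv/\sigma^2>0$. Suppose $\Pi''$ has a first
zero $\xi$. Then $z:=\Pi'(\xi)>0$, and as $h\downarrow0$ we have
$\Pi'(\xi-h)=z+o(h)$ and $\Pi(\xi-h)=\Pi(\xi)-zh+o(h)$. The slope of $f$
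in $y$ is at least $r+\lambda_0$, so
\[
\tfrac12\sigma^2\Pi''(\xi-h)\le-(r+\lambda_0)zh+o(h)<0
\]
for small $h$, a contradiction. Thus
$0<\frac12\sigma^2\Pi''\le r\uv+(r+\lambda_0)\Pi$. The solution is
therefore global, and $\Pi\to\infty$. If $\Pi'$ were bounded, then
$f(\Pi,\Pi')$ and hence $\Pi''$ would tend to infinity, which is absurd.
Any solution of \eqref{eq:HJB} is a translate of $\uv+\Pi$, and the
condition $\pi(\bar x)=b$ fixes the translation. The same proof applies to
$f^{FB}$. \qed

\subsection*{The Switching Function}

By Lemma~\ref{L:ode}, the stake is a $C^1$ increasing function
$Y:=\Pi\circ(\Pi')^{-1}$ of the marginal value $z\in[0,\infty)$, with
\begin{equation}\label{eq:Y}
Y'=\frac{\sigma^2z}{2f(Y,z)},\qquad f(Y,z)>0,\qquad Y(0)=0.
\end{equation}
By continuous dependence for differential equations, $Y$ is continuous in
the primitives, locally uniformly in $z$. Let $\cZ:=Y^{-1}$, and define
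$Y^{FB}$ and $\cZ^{FB}$ in the same way.

\begin{lemma}\label{L:mono}
For each $z>0$, $Y(z)$ is decreasing in $\uv$, and $Y(z)<Y^{FB}(z)$.
\end{lemma}

\begin{proof}
Each claim compares solutions $Y_1,Y_2$ of \eqref{eq:Y} for two functions
with $f_1>f_2$ when $z>0$. For the second claim this inequality follows
from \eqref{eq:Gbounds}, \eqref{eq:H}, and $\ph>\phi$. We have
\[
(Y_2-Y_1)'=\frac{\sigma^2z}{2f_1(Y_1,z)f_2(Y_2,z)}
\Big[f_1(Y_1,z)-f_2(Y_1,z)-\ell(z)(Y_2-Y_1)\Big],
\]
where $\ell$ is a difference quotient of $f_2$ in $y$ and so is bounded.
This is a linear equation with positive forcing and zero initial value.
Hence $Y_2>Y_1$ for $z>0$.
\end{proof}

The risky mode is strictly optimal where the switching function
$\Delta(z):=\Gamma(z)/\lambda_r-Y(z)$ is positive, and the safe mode where
it is negative. Let
\[
E(z):=\frac{\sigma^2\lambda_rz}{2\Gamma'(z)}+G(z)-\rho\Gamma(z).
\]
This function does not depend on $\uv$. BCT's sign function is
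$2\sigma^{-2}\Gamma'\,(r\uv-E)$.

\begin{lemma}\label{L:switch}
There is a positive continuous function $I$ such that $I\Delta$ is $C^1$
and $(I\Delta)'$ has the sign of $r\uv-E$. The function $\Delta$ is
positive for small $z>0$ and negative for large $z$. It has no more zeros
in $(0,\infty)$ than $r\uv-E$ has. The same holds for the first best.
\end{lemma}

\begin{proof}
Put $c:=\Gamma'/(\lambda_rf(Y,z))$, which is positive and continuous on
$[0,\infty)$. Substituting $Y=\Gamma/\lambda_r-\Delta$ in \eqref{eq:f}
gives
\[
\Delta'=c\Big[f(Y,z)-\frac{\sigma^2\lambda_rz}{2\Gamma'}\Big]
=c\big[r\uv-E-(r+\lambda_0+\lambda_r\mathbf 1_{\{\Delta>0\}})\Delta\big].
\]
Let
$I(z):=\exp\int_0^zc\,(r+\lambda_0+\lambda_r\mathbf 1_{\{\Delta>0\}})$.
Since $\Delta(0)=0$, we get $I(z)\Delta(z)=\int_0^zIc\,(r\uv-E)$. This
proves the first claim and, as $E(0)=0$, positivity near zero. Rolle's
theorem gives the bound on the number of zeros. Finally, $f(Y,z)>0$
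implies $(r+\lambda_0)Y>G-r\uv$. So $Y$ grows at least quadratically,
while $\Gamma$ grows linearly.
\end{proof}

\subsection*{Proof of Proposition~\ref{P:FB}}

In the first best, $E$ is a strictly convex quadratic with $E(0)=0$, so
$r\uv-E$ has one positive zero. By Lemma~\ref{L:switch}, $\Delta$ has
exactly one positive zero $z_c$, and there it passes from positive to
negative. Take $b^{FB}:=\uv+Y^{FB}(z_c)$. \qed

\subsection*{Proof of Proposition~\ref{P:structure}}

We first change units. Let $\zeta:=mz/(\ph g)$. Measure $Y$ and $\Delta$
in units of $\ph g^2/(m\lambda_r)$ and regard them as functions of
$\zeta$, keeping their names. Define $\gamma$, $\cG$, $e$, and $w$ by
\[
\Gamma(z)=\frac{\ph g^2}{m}\gamma(\zeta),\qquad
\big(G(z),\,E(z),\,r\uv\big)=\frac{\ph g^2}{m^2}
\big(\cG(\zeta),\,e(\zeta),\,w\big).
\]
These units remain in force through the verification of the numerical
example. Let $t:=ma^S/g$ be rescaled safe effort, and put
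\[
s:=\frac{t}{1+t},\qquad\omega:=1-s,\qquad p:=1+ks,\qquad
D:=1+\eps\omega^2.
\]
The first-order condition for $a^S$ becomes $\zeta=t+\eps s$. We have
$ds/dt=\omega^2$ and $d\zeta/dt=D$. With primes denoting derivatives in
$\zeta$, \eqref{eq:Gamma} gives $\cG'=t$ and $\gamma'=p$. Hence
\begin{equation}\label{eq:gamma}
\gamma=\zeta+k\Big[t-\ln(1+t)+\frac{\eps s^2}{2}\Big],\qquad
\cG+m\gamma=\frac{\zeta^2}{2}+m\zeta.
\end{equation}
Moreover,
\begin{equation}\label{eq:scaled}
\frac{\delta\zeta}{Y'}=w+\alpha Y-\cG-m(\gamma-Y)^+,\qquad
\Delta=\gamma-Y,\qquad e=\frac{\delta\zeta}{p}+\cG-\alpha\gamma.
\end{equation}
Note that $e(0)=0$ and $e\to\infty$.

\begin{lemma}\label{L:shape}
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\ge\delta$, then $e=w$ has exactly one root for each
$w>0$. If $\alpha=\delta$ and $\theta>1$, then $e(\zeta)<0$ for small
$\zeta>0$.
\item If $\alpha<\delta$, then either $e$ is increasing, or there are
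$0<\zeta_+<\zeta_-$ such that $e$ increases on $[0,\zeta_+]$, decreases on
$[\zeta_+,\zeta_-]$, and increases on $[\zeta_-,\infty)$. The second case
requires
\begin{equation}\label{eq:nec}
\theta>1\quad\text{and}\quad
\alpha/\delta>\max\big\{(1+k)^{-2},\,3\theta^{-1}-2\theta^{-3/2}\big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U:=s^2/D$. From $s'=\omega^2/D$ and
$\zeta\omega^2=s\omega+\eps s\omega^2$ we get $s-\zeta s'=U$. Therefore
\[
e'=\delta\,\frac{1+kU}{p^2}+t-\alpha p.
\]

(a) Using $p^3-1=ks(p^2+p+1)$ and $s/t=\omega$,
\[
-\frac{e'}{t}=(\alpha-\delta)\Big(\frac1t+k\omega\Big)
+\delta k\omega\Big[1+\frac1p+\frac{1-s/D}{p^2}\Big]-1.
\]
The ratio $s/D$ is increasing and less than one. So for $\alpha\ge\delta$
the right-hand side is decreasing, with limit $-1$. Thus $e$ either
increases, or decreases and then increases. As $e(0)=0$, it takes each
positive value once. If $\alpha=\delta$, the right-hand side tends to
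$\theta-1$ as $t\to0$, which gives the second claim.

(b) Here $\eps<1/2$ by \eqref{eq:eps}. Write $e'=p\,(N-\alpha)$, where
\[
N:=\frac tp+\delta\,\frac{1+kU}{p^3}.
\]
Then $N=\delta>\alpha$ at $t=0$, and $N\to\infty$. Put
\[
B:=1-2\eps\omega+3\eps\omega^2>0,\qquad
C:=2\omega+5\eps\omega^2+3\eps^2\omega^4>0.
\]
The derivative of $U$ in $s$ is $U_s=2s(1+\eps\omega)/D^2$. Expanding
gives $3U-sU_s=s^2B/D^2$ and $3-U_s=(B+C)/D^2$. Hence
\begin{equation}\label{eq:dec}
\frac{d}{ds}\,\frac{1+kU}{p^3}=-\frac{k\,[3(1+kU)-pU_s]}{p^4}
=-\frac{k\,[(1+ks^2)B+C]}{p^4D^2}<0.
\end{equation}
Since $\frac{d}{dt}(t/p)=(1+ks^2)/p^2$, it follows that
\[
\frac{dN}{dt}=\frac{1+ks^2}{p^2}\,(1-\delta kM),\qquad
M:=\frac1{p^2}\Big[\frac{\omega^2B}{D^2}
+\Big(\frac\omega D\Big)^2\frac{C}{1+ks^2}\Big].
\]
Both $C$ and $\omega/D$ increase in $\omega\in(0,1]$, the latter because
$\eps\omega^2<1$. Also
\[
\frac{d}{d\omega}\,\frac{\omega^2B}{D^2}
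=\frac{2\omega\,(1-3\eps\omega+5\eps\omega^2+\eps^2\omega^3)}{D^3}>0,
\]
because $3\omega-5\omega^2\le9/20$. So $M$ decreases in $t$, from $3$ at
$t=0$ to $0$ at infinity.

If $\theta=3\delta k\le1$, then $N$ is increasing and $e'>0$. If
$\theta>1$, then $N$ decreases and then increases. This gives the two
cases in the statement, the second arising exactly when $\alpha>\min N$.
By \eqref{eq:dec}, $(1+kU)/p^3$ exceeds its limit $(1+k)^{-2}$ at $s=1$,
so $N>\delta(1+k)^{-2}$. In addition $t/p\ge s/p=(1-1/p)/k$, so
\[
N\ge\min_{u>0}\Big\{\frac{1-u}{k}+\delta u^3\Big\}
=\delta\big(3\theta^{-1}-2\theta^{-3/2}\big).
\]
This proves \eqref{eq:nec}.
\end{proof}

In every case $w-e$ has at most three zeros. By Lemma~\ref{L:switch},
$\Delta$ has at most three positive zeros and changes sign an odd number
$n$ of times, so $n\in\{1,3\}$. Let $b_j-\uv$ be the stake, in the
original units, at the $j$th sign change. As $\Delta$ does not depend on
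$b$ or $\bar x$, this proves part (ii). Part (i) is contained in
Lemma~\ref{L:ode}, and part (iv) in the description of the contract in
Section~\ref{S:model}. Part (iii) holds because $\pi_x$ and $a^S$ are
continuous and increasing, and $a^S(z)<z/\ph$ for $z>0$. \qed

\subsection*{Proof of Proposition~\ref{P:class}}

The numbers $\delta$, $\rho$, and $k$ are now fixed. The parameter $m$ is
proportional to $g^2$, and $g=\bar g$ corresponds to $m=\delta/\rho$. For
given $g$, the parameter $w$ is proportional to $\uv$. Let $\cW(m)$ be the
set of $w>0$ for which $n=3$. Equivalently, $w\in\cW(m)$ if and only if
$\Delta$ is negative at some point and positive at a later one. This is an
open condition on $(m,w)$. By Lemma~\ref{L:mono}, $\Delta(\zeta)$ is
increasing in $w$ for each $\zeta>0$.

By Lemmas~\ref{L:switch} and~\ref{L:shape}, $\cW(m)$ is empty unless
$\alpha<\delta$ and we are in the second case of Lemma~\ref{L:shape}(b),
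so that \eqref{eq:nec} holds. This proves part (i). The rest requires
three lemmas. The first concerns the salvage value.

\begin{lemma}\label{L:interval}
If $\cW(m)$ is nonempty, it is a bounded open interval. For
$w=\sup\cW(m)$ there is $\zeta_1>0$ such that $\Delta\ge0$ on
$[0,\zeta_1]$ and $\Delta(\zeta_1)=\Delta'(\zeta_1)=0$.
\end{lemma}

\begin{proof}
If $w\in\cW(m)$, then $e=w$ has three roots, so $e(\zeta_-)<w<e(\zeta_+)$.
Consider any positive $w$ in this range, with roots
$c_1<\zeta_+<c_2<\zeta_-<c_3$. The function $I\Delta$ rises from zero on
$[0,c_1]$, falls on $[c_1,c_2]$, rises on $[c_2,c_3]$, and falls
thereafter. Hence $w\in\cW(m)$ if and only if $\Delta(c_2)<0<\Delta(c_3)$.
The first inequality holds if and only if $\Delta$ is negative somewhere
on $[\zeta_+,\zeta_-]$. The second holds if and only if $\Delta$ is
positive somewhere on $[\zeta_-,\infty)$. These two intervals do not
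depend on $w$. So the first property is preserved when $w$ falls and the
second when $w$ rises, and $\cW(m)$ is an interval.

Let $w=\sup\cW(m)$. By continuity, $\Delta\le0$ somewhere on
$[\zeta_+,\zeta_-]$. This excludes $w=e(\zeta_+)$, for then $I\Delta$
would increase on $[0,\zeta_-]$. So $w$ is in the range considered above,
$\Delta(c_2)\le0$, and $\Delta(c_3)>0$. As $\cW(m)$ is open, it does not
contain $w$, and so $\Delta(c_2)=0$. Thus $\Delta\ge0$ on $[0,c_3]$, and
we can take $\zeta_1:=c_2$.
\end{proof}

The second lemma shows that relapses remain possible as $g$ rises toward
$\bar g$.

\begin{lemma}\label{L:upward}
If $\cW(m_1)$ is nonempty and $m_1<m_2<\delta/\rho$, then $\cW(m_2)$ is
nonempty.
\end{lemma}

\begin{proof}
We use the subscript $i$ for objects associated with $m_i$. Take the
solution $Y_1$ and the point $\zeta_1$ from Lemma~\ref{L:interval}, and
let $t_0,s_0,p_0$ be the values of $t,s,p$ at that point. Then
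$\zeta_1=t_0+km_1s_0$ and $Y_1'(\zeta_1)=p_0$. Put
$\zeta_2:=t_0+km_2s_0$, so that $\gamma_2'(\zeta_2)=p_0$.

Suppose $\cW(m_2)$ is empty. For large $w$ we have $w>e_2$ on
$[0,\zeta_2]$, and so $\Delta_2(\zeta_2)>0$. For small $w$, $\Delta_2$ is
negative at some point below $\zeta_2$. This follows from
Lemma~\ref{L:test}(a) below, since $\alpha_2<\delta$ and
$\gamma_2(\zeta)/\zeta\to1$ as $\zeta\to0$. As $\cW(m_2)$ is empty,
$\Delta_2(\zeta_2)\le0$ for such $w$. We can therefore fix $w>0$ with
$\Delta_2(\zeta_2)=0$. Then $\Delta_2\ge0$ on $[0,\zeta_2]$, since
otherwise a slightly larger $w$ would belong to $\cW(m_2)$. In particular,
$Y_2'(\zeta_2)\ge p_0$.

On $[0,\zeta_i]$ we have $Y_i\le\gamma_i$, with equality at $\zeta_i$. By
\eqref{eq:gamma} and \eqref{eq:scaled}, on this interval
\[
\delta\zeta/Y_i'=w_i+(\rho+1)m_iY_i-\zeta^2/2-m_i\zeta,
\]
and the right-hand side is positive. For $u\in[0,1]$, let $R_i(u)$ be its
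value at $\zeta=u\zeta_i$ divided by $\zeta_i$, and let
$L_i(u):=[Y_i(\zeta_i)-Y_i(u\zeta_i)]/\zeta_i$. Then $L_i(1)=0$,
$-dL_i/du=\delta u/R_i$, and
\[
R_i(u)=\frac{\delta}{Y_i'(\zeta_i)}-(\rho+1)m_iL_i(u)
+\zeta_i\,\frac{1-u^2}{2}+m_i(1-u).
\]
Subtracting, and using $Y_2'(\zeta_2)\ge Y_1'(\zeta_1)$,
\begin{align*}
R_1-R_2\ge{}&(\rho+1)m_2(L_2-L_1)\\
&+(m_2-m_1)\Big[(\rho+1)L_1-(1-u)-ks_0\frac{1-u^2}{2}\Big].
\end{align*}
Now $L_1(u)\ge[\gamma_1(\zeta_1)-\gamma_1(u\zeta_1)]/\zeta_1\ge1-u$. So
the bracket is at least $(\rho-k)(1-u)$, which is positive for $u<1$. On
$(0,1)$ we thus have
\[
-\frac{d}{du}(L_2-L_1)=\frac{\delta u\,(R_1-R_2)}{R_1R_2}
>\frac{\delta u\,(\rho+1)m_2}{R_1R_2}\,(L_2-L_1).
\]
Integrating backward from $u=1$ gives $L_2(0)>L_1(0)$.

On the other hand, by \eqref{eq:gamma},
\[
L_i(0)=\frac{\gamma_i(\zeta_i)}{\zeta_i}
=1+k\,\frac{t_0\,\bar s+\eps_is_0\,(s_0/2)}{t_0+\eps_is_0},\qquad
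\bar s:=\frac1{t_0}\int_0^{t_0}\frac{t\,dt}{1+t}.
\]
Concavity of $t/(1+t)$ gives $\bar s\ge s_0/2$. The fraction is a weighted
average of $\bar s$ and $s_0/2$, and the weight on $s_0/2$ is larger for
$i=2$. Hence $L_2(0)\le L_1(0)$, a contradiction.
\end{proof}

The third lemma produces relapses. The ratio $\cG/\gamma$ is increasing,
because both functions vanish at zero and $\cG'/\gamma'=t/p$ is
increasing. Call $\zeta_b>0$ \emph{admissible} if
$\alpha>(\cG/\gamma)(\zeta_b)$. For such a point, let
\begin{equation}\label{eq:T}
T(\zeta_b):=\int_0^{\zeta_b}\frac{2\delta\zeta\,d\zeta}
{\alpha-(\cG/\gamma)(\zeta)}
\le\frac{\delta\zeta_b^2}{\alpha-(\cG/\gamma)(\zeta_b)}.
\end{equation}

\begin{lemma}\label{L:test}
\begin{enumerate}[label=(\alph*)]
\item If $\delta\zeta_a^2>2w\gamma(\zeta_a)+\alpha\gamma(\zeta_a)^2$, then
$\Delta(\zeta_a)<0$.
\item If $\Delta(\zeta_a)<0$, $\zeta_b>\zeta_a$ is admissible, and
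$\gamma(\zeta_a)^2+T(\zeta_b)<\gamma(\zeta_b)^2$, then $\Delta$ is
positive somewhere on $(\zeta_a,\zeta_b]$.
\item If $\alpha<\delta$ and $T(\zeta_b)<\gamma(\zeta_b)^2$ for some
admissible $\zeta_b$, then $\cW(m)$ contains all sufficiently small $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:scaled}, $\delta\zeta\le(w+\alpha Y)Y'$. Integrating
gives $\delta\zeta^2\le2wY+\alpha Y^2$, so $Y(\zeta_a)>\gamma(\zeta_a)$.

(b) Suppose not, and let $\zeta_0$ be the last zero of $\Delta$ below
$\zeta_a$. On $[\zeta_0,\zeta_b]$ we have $Y\ge\gamma$, so
$\delta\zeta=(w+\alpha Y-\cG)Y'\ge(\alpha-\cG/\gamma)YY'$. Integrating,
\[
\gamma(\zeta_b)^2\le Y(\zeta_b)^2\le\gamma(\zeta_0)^2+T(\zeta_b)
\le\gamma(\zeta_a)^2+T(\zeta_b),
\]
contrary to the hypothesis.

(c) Since $\gamma(\zeta)/\zeta\to1$ as $\zeta\to0$, a small $\zeta_a$
satisfies both $\alpha\gamma(\zeta_a)^2<\delta\zeta_a^2$ and
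$\gamma(\zeta_a)^2+T(\zeta_b)<\gamma(\zeta_b)^2$. Parts (a) and (b) then
apply for all small $w$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\theta>1$, and first take $g=\bar g$, that is, $\alpha=\delta$. By
Lemma~\ref{L:shape}(a), $e<0$ on some interval $(0,\zeta_b]$. There
$\alpha-\cG/\gamma>\delta\zeta/(p\gamma)>0$. So $\zeta_b$ is admissible,
and
\[
T(\zeta_b)<\int_0^{\zeta_b}2p\gamma\,d\zeta=\gamma(\zeta_b)^2.
\]
Admissibility and this inequality persist for $g$ close to $\bar g$, by
continuity and bounded convergence. By Lemma~\ref{L:test}(c), for $g$
slightly below $\bar g$ the set $\cW(m)$ contains all small $w$.

The set of $g$ for which $\cW(m)$ is nonempty is thus itself nonempty. It
is open, contained in $(0,\bar g)$, and bounded away from zero by
\eqref{eq:nec}. By Lemma~\ref{L:upward}, it is an interval $(\ug,\bar g)$.
Lemma~\ref{L:interval} supplies $\uv_1(g)$ and $\uv_2(g)$.
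\end{proof}

\begin{proof}[Proof of part (iii)]
The lower bound is \eqref{eq:nec}. For the limit, fix $k$ and
$\chi\in((1+k)^{-2},1)$, and take $g=\bar g\sqrt\chi$, so that
$\alpha=\chi\delta$. By \eqref{eq:gamma} and \eqref{eq:eps},
\[
(1+k)\zeta-\gamma=k\big[\ln(1+t)+\eps(s-s^2/2)\big]
\le k\big[\ln(1+\zeta)+1/4\big].
\]
So there is $\zeta_b$, depending only on $k$ and $\chi$, with
$\gamma(\zeta_b)^2\ge1+\zeta_b^2/\chi$. Also $\cG/\gamma\le\zeta/2$,
because $\cG\le\zeta^2/2$ and $\gamma\ge\zeta$. For large $\delta$, the
point $\zeta_b$ is therefore admissible, and \eqref{eq:T} gives
\[
T(\zeta_b)\le\frac{\delta\zeta_b^2}{\chi\delta-\zeta_b/2}
<\gamma(\zeta_b)^2.
\]
By Lemma~\ref{L:test}(c), $(\ug/\bar g)^2<\chi$ for all large $\delta$.
Since $\chi$ was arbitrary, the limit follows.
\end{proof}

\subsection*{Verification of the Numerical Example}

Here $\delta=0.5$, $k=4$, $m=0.04$, $\alpha=0.36$, $\eps=0.16$, and
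$w=0.001$. The unit in which $Y$ is measured equals $2$.

Take $\zeta_a=0.04$. As $s\le\zeta$, we have
$\gamma(\zeta_a)\le\zeta_a+2\zeta_a^2=0.0432$. So
$2w\gamma(\zeta_a)+\alpha\gamma(\zeta_a)^2<0.00076<0.0008=\delta\zeta_a^2$,
and $\Delta(\zeta_a)<0$ by Lemma~\ref{L:test}(a).

Take $\zeta_b=1.08$, where $t=1$. By \eqref{eq:gamma},
$\gamma(\zeta_b)=5.16-4\ln2\in(2.38,2.39)$ and $\cG(\zeta_b)<0.532$. Hence
$\alpha-(\cG/\gamma)(\zeta_b)>0.13$, and \eqref{eq:T} gives
$T(\zeta_b)<0.5832/0.13<4.5$. As $\gamma(\zeta_a)^2<0.002$ and
$\gamma(\zeta_b)^2>5.6$, Lemma~\ref{L:test}(b) applies. So $n=3$, and the
second sign change of $\Delta$ occurs below $\zeta_b$. At that point
$Y=\gamma<2.39$, whence $b_2<0.05+2\cdot2.39<5$. \qed

\subsection*{Proof of Proposition~\ref{P:compare}}

We return to the original units. By Lemma~\ref{L:mono},
$\cZ(y)>\cZ^{FB}(y)$ for all $y>0$. As functions of $x$, write
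\[
y:=\pi-\uv,\quad z:=\pi_x,\quad y_*:=v-\uv,\quad z_*:=v_x,\quad
a_*:=a^{FB},\quad q_*:=q^{FB}.
\]

\begin{proof}[Proof of part (i)]
On the respective continuation regions,
\[
\bar x-x=\int_{y(x)}^{b-\uv}\frac{du}{\cZ(u)},\qquad
\bar x-x=\int_{y_*(x)}^{b-\uv}\frac{du}{\cZ^{FB}(u)}.
\]
The first integrand is the smaller one. Taking both lower limits to be
zero gives $\ux>\ux^{FB}$. Taking the same $x\in[\ux,\bar x)$ in both
gives $y(x)<y_*(x)$. On $(\ux^{FB},\ux)$ we have $y=0<y_*$.
\end{proof}

\begin{proof}[Proof of part (ii)]
For $0<u\le b^{FB}-\uv$, \eqref{eq:Gamma} and Proposition~\ref{P:FB} give
\[
\Gamma(\cZ(u))\ge g\cZ(u)>g\cZ^{FB}(u)\ge\lambda_ru.
\]
So $b_1>b^{FB}$. If $q_*(x)=1$, then $\pi(x)\le v(x)\le b^{FB}<b_1$, and
hence $q(x)=1$.
\end{proof}

\begin{proof}[Proof of part (iii)]
\emph{Step 1: The ratio $y_*/z_*$ is increasing.} Let
$\lambda_*:=\lambda_0+\lambda_rq_*$. The first-best equation reads
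\begin{equation}\label{eq:FBeq}
\tfrac12\sigma^2v_{xx}=r\uv+(r+\lambda_*)y_*-\tfrac12a_*z_*-gq_*z_*.
\end{equation}
Away from the cutoff, differentiation gives
$\frac12\sigma^2v_{xxx}=(r+\lambda_*)z_*-(a_*+gq_*)v_{xx}$. The function
$\Omega:=z_*^2-y_*v_{xx}$ is continuous and vanishes at $\ux^{FB}$. Away
from the cutoff it satisfies
\[
\tfrac12\sigma^2\Omega_x+(a_*+gq_*)\Omega=r\uv z_*+\tfrac12a_*z_*^2.
\]
So $\Omega>0$ on $(\ux^{FB},\bar x]$, and $(y_*/z_*)_x=\Omega/z_*^2>0$.
Consequently,
\[
d:=\big[\lambda_ry_*/z_*-g\big]^+
\]
is continuous and nondecreasing on $[\ux,\bar x]$. It is zero exactly
where $q_*=1$.

\emph{Step 2: A crossing argument.} Let $j\ge0$ be continuous and
nondecreasing on $[\ux,\bar x]$. Suppose that $H(y,z)\ge H^{FB}(y_*,z_*)$
at every point where $z=\kappa z_*+j$. We claim that $z<\kappa z_*+j$ on
$[\ux,\bar x]$. This holds at $\ux$, where $z=0<z_*$. At a first point of
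equality,
\[
\tfrac12\sigma^2(v_{xx}-\pi_{xx})
=(r+\lambda_0)(y_*-y)+H(y,z)-H^{FB}(y_*,z_*)\ge0.
\]
So $\pi_{xx}\le v_{xx}<\kappa v_{xx}$ there. Then $z-\kappa z_*-j$ is
positive immediately to the left, a contradiction.

\emph{Step 3: Three choices of $j$.} Note that $\kappa z_*=\ph a_*$. Since
$y\le y_*$, the risky term of $H(y,z)$ is at least that of
$H^{FB}(y_*,z_*)$ whenever $z\ge\kappa z_*$. The safe term of
$H^{FB}(y_*,z_*)$ is $\phi a_*^2/2$.

First take $j=\Psi'(a_*)$. At a point of equality $a^S(z)=a_*$, so by
convexity of $\Psi$,
\[
G(z)=\ph a_*^2/2+a_*\Psi'(a_*)-\Psi(a_*)\ge\phi a_*^2/2.
\]
Step~2 gives $a^S(z)<a_*$ on $[\ux,\bar x]$. This covers all points with
$q=0$.

Next take $j=\ph d$. At a point of equality $z=\ph(a_*+d)$, and the risky
term of $H(y,z)$ is at least
\[
\tfrac\phi2(a_*+d)^2+g\phi(a_*+d)-\lambda_ry_*
\ \ge\ \tfrac\phi2a_*^2+z_*d+gz_*-\lambda_ry_*=H^{FB}(y_*,z_*).
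\]
Step~2 gives
\begin{equation}\label{eq:speed}
z/\ph<a_*+d\qquad\text{on }[\ux,\bar x].
\end{equation}
This covers the points with $q=q_*=1$, where $d=0$.

Finally, suppose $kg^2\le\sigma^2\lambda_r$. This is equivalent to
$1+\eps\le\kappa$, and by \eqref{eq:eps} it holds if $g\le\bar g$. Take
$j=0$. At a point of equality, \eqref{eq:Gbounds} gives
$G(z)\ge z^2/(2\kappa\ph)=\phi a_*^2/2$. Step~2 gives $a\le z/\ph<a_*$ on
$[\ux,\bar x]$.
\end{proof}

\begin{proof}[Proof of part (iv)]
Fix $\nu\in[0,r]$. Let
\[
\cL_*P:=\tfrac12\sigma^2P_{xx}+(a_*+gq_*)P_x-(\nu+\lambda_0+\lambda_rq_*)P,
\]
and define $\cL$ likewise with $(a,q)$ in place of $(a_*,q_*)$. Solve
$\cL_*P=0$ from $P(\ux^{FB})=0$ with a positive initial slope. The
solution is $C^1$ and piecewise $C^2$. It has $P_x>0$, because $P_x$ times
an integrating factor increases as long as $P>0$. Normalize it so that
$P(\bar x)=1$. By It\^o's formula, $P(x)$ is the first-best value of
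$\E_x[e^{-\nu\tau}\mathbf 1_{\{X_\tau=\bar x\}}]$.

By \eqref{eq:FBeq}, $\cL_*y_*=r\uv+(r-\nu)y_*+\phi a_*^2/2>0$. The
Wronskian $V:=z_*P-y_*P_x$ is continuous and vanishes at $\ux^{FB}$. Away
from the cutoff it satisfies
$\frac12\sigma^2V_x+(a_*+gq_*)V=P\,\cL_*y_*$. Hence $V>0$, that is,
\begin{equation}\label{eq:wronsk}
y_*P_x<z_*P\qquad\text{on }(\ux^{FB},\bar x].
\end{equation}

On $(\ux,\bar x)$, away from the first-best cutoff,
\[
\cL P=\cL P-\cL_*P=\big[a-a_*+g(q-q_*)\big]P_x-\lambda_r(q-q_*)P.
\]
Where $q=q_*$, this is negative by part (iii). Elsewhere $q=1$ and $q_*=0$
by part (ii). There \eqref{eq:speed} gives $a-a_*+g<\lambda_ry_*/z_*$, and
$\cL P<0$ by \eqref{eq:wronsk}. For $x\in(\ux,\bar x)$, It\^o's formula
under the optimal contract now yields
\[
P(x)>\E_x\big[e^{-\nu\tau}P(X_\tau)
\mathbf 1_{\{\text{no breakdown by }\tau\}}\big]
\ge\E_x\big[e^{-\nu\tau}\mathbf 1_{\{X_\tau=\bar x\}}\big].
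\]
For $x\in(\ux^{FB},\ux]$ the optimal contract terminates at once, while
$P(x)>0$.
\end{proof}

\begin{proof}[Proof of part (v)]
Only targets $x$ with $b(x)>\uv$ are worth pursuing. By Lemma~\ref{L:ode},
such a target has the termination threshold
\[
J(x):=x-\int_0^{b(x)-\uv}\frac{du}{\cZ(u)},
\]
and it gives the principal $\uv+\Pi(\max\{-J(x),0\})$. As the project is
worth starting, she minimizes $J$. The derivative of $J$ has the sign of
$\cZ(b(x)-\uv)-b_x(x)$. This expression is increasing, negative as
$b(x)\downarrow\uv$, and positive for large $x$. Its zero is therefore the
optimal target. The same reasoning applies to the first best, where
$J^{FB}<J$. Since $\cZ>\cZ^{FB}$, we get $\bar x<\bar x^{FB}$, and
$\ux=\min J>\min J^{FB}=\ux^{FB}$.
\end{proof}

\subsection*{Proof of Proposition~\ref{P:over}}

Write $f_\sigma$ and $\cZ_\sigma$ to show the dependence on $\sigma$. The
function $f_\sigma(y,z)$ is jointly continuous, including at $\sigma=0$,
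where $\ph=\phi$. For $y\ge0$ it decreases in $z\ge0$ from a positive
value to $-\infty$. Let $\cZ_0(y)$ be the zero of $f_0(y,\cdot)$ on
$(0,\infty)$.

We claim that $\cZ_\sigma(y)\to\cZ_0(y)$ as $\sigma\to0$, for each $y>0$.
Since $f_\sigma(y,\cZ_\sigma(y))>0$, the limit superior is at most
$\cZ_0(y)$. Suppose that $\cZ_\sigma(y)\le z'<\cZ_0(y)$ along a sequence
$\sigma\to0$. For $u$ in a fixed left neighborhood of $y$ and small
$\sigma$ in the sequence,
$f_\sigma(u,\cZ_\sigma(u))\ge f_\sigma(u,z')\ge c$ for some constant
$c>0$. By \eqref{eq:Y}, $(\cZ_\sigma^2)'\ge4c/\sigma^2$ on that
neighborhood. So $\cZ_\sigma(y)\to\infty$, a contradiction. The same
argument applies to the first best.

At $\sigma=0$, define positive continuous functions $z_S$, $z_R$, and
$z_G$ of $y$ by
\[
\frac{z_S^2}{2\phi}=\frac{z_R^2}{2\phi}+gz_R-\lambda_ry=G(z_G)
=r\uv+(r+\lambda_0)y.
\]
By \eqref{eq:H}, $\cZ_0=\min\{z_G,z_R\}$ and $\cZ_0^{FB}=\min\{z_S,z_R\}$.
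By \eqref{eq:Gbounds}, $z_G>z_S$. The difference $z_R-z_S$ has the sign of
$\lambda_ry-gz_S(y)$. This function is convex, negative at zero, and
unbounded above, so it crosses zero once, from below. For $y$ slightly
above the crossing point,
\[
z_S<z_R<z_G.
\]
Fix such a $y$ and let $b:=\uv+y$. As $\sigma\to0$, we have
$\pi_x(\bar x)\to z_R$, where the risky term of $H$ is strictly the larger
one. Likewise $v_x(\bar x)\to z_S$, where the safe term of $H^{FB}$ is
strictly the larger one. So for small $\sigma$ the risky mode is strictly
optimal at $\bar x$ under moral hazard, and the safe mode is strictly
optimal there in the first best. Moreover,
\[
a(\bar x)-a^{FB}(\bar x)\to(z_R-z_S)/\phi>0.
\]
These strict inequalities extend to a neighborhood of $\bar x$ by
continuity. \qed

\end{document}
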